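# On Minka's rule for the dimension in principal component analysis

Claude

*Autonomous unpublished manuscript*

**Summary.** Minka's rule chooses the number of principal components by maximizing a Laplace approximation to the Bayesian evidence. We determine its limit for Gaussian data when the ratio of dimension to sample size tends to any $c\in(0,\infty)$ and all admissible ranks are searched. The rule does not overestimate in the limit, and it retains a component when the relative excess variance exceeds the positive root of
$$h-\log(1+h)=c\log[1+h^2/\{c(1+h)\}].$$
This root lies strictly above the detection threshold $c^{1/2}$. The whole loss is due to one factor in the approximation. Deleting that factor gives a rule that is consistent down to $c^{1/2}$, with no tuning parameter and no bound on the rank.

## 1. Introduction

Every application of principal component analysis requires a choice of dimension. Let $X_1,\ldots,X_N$ be independent $N_d(\mu,\Sigma)$ vectors. In the probabilistic model of Tipping & Bishop (1999), the eigenvalues of $\Sigma$ are
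$$
\tau^2(1+h_1),\ldots,\tau^2(1+h_m),\tau^2,\ldots,\tau^2,\qquad h_1\ge\cdots\ge h_m>0, \tag{1}
$$
and the task is to estimate $m$ with $\tau^2$ unknown.

Minka (2000) proposed to maximize a closed-form approximation to the marginal likelihood of each rank. His rule is widely used, and is the automatic choice of dimension in scikit-learn. It is derived, however, for fixed $d$ and large $N$. Hoyle (2008) found by simulation that its accuracy deteriorates as $d$ grows. He derived another approximation and argued heuristically that it agrees with frequentist testing in the proportional limit. To our knowledge, it has remained open whether Minka's rule is consistent when $d$ is comparable to $N$, and at what signal strength.

More is known for simpler criteria. Bai, Choi & Fujikoshi (2018) gave a gap condition for consistency of Akaike's criterion over $o(d)$ candidate ranks. Minka's rule is harder to study because its penalty is random. It involves the spacings between sample eigenvalues, and the criterion is unbounded as two retained eigenvalues approach each other.

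We answer the question for all aspect ratios and without restricting the candidate ranks. The main observation is that the spacings in Minka's formula cancel those in the Wishart density, up to a factor bounded by one. This gives a finite-sample inequality that controls every rank. It also identifies the factor responsible for the loss of power. Section 2 defines the rule and its correction, Section 3 states the results, and Section 4 compares thresholds. We close with the case of fixed sample size. All proofs are in the supplementary material.

## 2. Evidence-based rules to determine $m$

### 2.1. Minka's rule

Put $n=N-1$ if the mean is estimated and $n=N$ if it is known. The sample covariance matrix $S$ then satisfies $nS\sim W_d(n,\Sigma)$. Denote its eigenvalues by $l_1\ge\cdots\ge l_d$; exactly $r=\min(n,d)$ of them are positive. For $k=0,\ldots,r-1$, let
$$v_k=(d-k)^{-1}\sum_{j>k}l_j,\qquad q_k=dk-k(k+1)/2 .$$
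Minka's approximate evidence for rank $k$ is
$$
M_k=p_k\Big(\prod_{i\le k}l_i\Big)^{-N/2}v_k^{-N(d-k)/2}(2\pi)^{(q_k+k)/2}A_k^{-1/2}N^{-k/2}, \tag{2}
$$
where
$$
p_k=2^{-k}\prod_{i=0}^{k-1}\Gamma\Big(\frac{d-i}2\Big)\pi^{-(d-i)/2},\qquad
A_k=\prod_{i=1}^k\prod_{j=i+1}^d N(\hat l_j^{-1}-\hat l_i^{-1})(l_i-l_j).
$$
Here $\hat l_j=l_j$ for $j\le k$ and $\hat l_j=v_k$ for $j>k$. The estimator $\hat m_M$ maximizes $M_k$ over $0\le k<r$.

### 2.2. A corrected rule

Collecting terms in (2) gives $M_k=J_kF_k$, where
$$
J_k=\prod_{i\le k<j\le d}\Big(\frac{l_i-l_j}{l_i-v_k}\Big)^{1/2},\qquad
F_k=a_kv_k^{-(N-k)(d-k)/2}\prod_{i=1}^k\frac{l_i^{(d-N-1)/2}}{\prod_{j=i+1}^d(l_i-l_j)}, \tag{3}
$$
and
$$a_k=2^{-k}\prod_{i=0}^{k-1}\Gamma\{(d-i)/2\}(2/N)^{(d-i)/2}.$$
Since $v_k$ is the mean of the residual eigenvalues, the arithmetic-geometric mean inequality gives $J_k\le1$.

The factor $J_k$ measures the dispersion of the residual eigenvalues. In high dimensions they are dispersed even when no signal remains, so $J_k$ acts as an extra penalty of order $n$ on the logarithm of the evidence for each component. We define $\hat m_F$ as the maximizer of $F_k$ over $0\le k<r$. Both estimators are invariant to rescaling the data.

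## 3. Asymptotic behaviour of the rules

### 3.1. Models

**Condition 1.** The data are Gaussian and (1) holds, with $m\ge0$ and $h_1,\ldots,h_m$ fixed.

**Condition 2.** As $n\to\infty$, $d/n\to c\in(0,\infty)$.

Under these conditions, a sample eigenvalue separates from the bulk when $h_i>c^{1/2}$ (Baik & Silverstein, 2006). Components below this level cannot be detected consistently from the eigenvalues (Onatski, Moreira & Hallin, 2014).

### 3.2. The case of no components

Write $E_0$ and $\mathrm{pr}_0$ for expectation and probability when $\Sigma=I_d$. Let
$$
t=(l_1/v_k,\ldots,l_k/v_k),\qquad R_k=v_0^d\Big/\Big(v_k^{d-k}\prod_{i\le k}l_i\Big).
$$

**Proposition 1.** *For all $n$ and $d$, every $1\le k<r$ and every Borel set $T\subset(0,\infty)^k$,*
$$
E_0\Big\{R_k^{-(N-n)/2}\,\frac{F_k}{F_0}\,1(t\in T)\Big\}\le\rho_k\int_T\prod_{i=1}^k\frac{dt_i}{t_i},\qquad
\rho_k=\prod_{i=0}^{k-1}\Big(1-\frac in\Big)^{(d-i-1)/2}.
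$$

Thus $F_k/F_0$ behaves like a Bayes factor with a scale-invariant prior. Markov's inequality then controls overfitting, with no estimate of individual spacings.

### 3.3. The case of spiked covariance

Define
$$
\Psi_M(h)=h-\log(1+h)-c\log\Big\{1+\frac{h^2}{c(1+h)}\Big\}.
$$
Then $\Psi_M(0)=0$, $\Psi_M(h)\to\infty$ as $h\to\infty$, and
$$
\Psi_M'(h)=\frac{h(h^2-c)}{(1+h)(h^2+ch+c)}. \tag{4}
$$
Hence $\Psi_M$ has a unique positive zero $h_*(c)$, and $h_*(c)>c^{1/2}$.

**Theorem 1.** *Under Conditions 1 and 2, $\mathrm{pr}(\hat m_M>m)\to0$. If no $h_i$ equals $h_*(c)$, then*
$$
\mathrm{pr}\big[\hat m_M=\#\{i:h_i>h_*(c)\}\big]\to1 .
$$

Minka's rule is therefore consistent if $h_m>h_*(c)$, and underestimates with probability tending to one if $h_m<h_*(c)$.

**Corollary 1.** *As $c\to0$, $h_*(c)/c^{1/2}\to t_0\approx1.585$, where $t_0$ is the positive root of $t^2=2\log(1+t^2)$. As $c\to\infty$, $h_*(c)\sim(c\log c)^{1/2}$.*

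The loss persists for small $c$ and is unbounded for large $c$. The next theorem shows that deleting $J_k$ removes it.

**Theorem 2.** *Under Conditions 1 and 2, if no $h_i$ equals $c^{1/2}$, then*
$$
\mathrm{pr}\big[\hat m_F=\#\{i:h_i>c^{1/2}\}\big]\to1 .
$$

The idea that a well-approximated evidence should reach the detection threshold is due to Hoyle (2008). Theorem 2 proves it for (3), which differs from his approximation. We do not treat non-Gaussian data, a growing number of components, or the limiting selection probability exactly at a threshold.

## 4. Numerical comparisons

### 4.1. Existing methods

The test-based estimators of Kritchman & Nadler (2009) and Passemier & Yao (2012) also reach $c^{1/2}$. Their consistency requires a level or a spacing threshold that vanishes at a suitable rate, whereas $\hat m_F$ requires no such choice.

For $c<1$, the gap condition of Bai et al. (2018) for Akaike's criterion is $\xi-1-\log\xi>2c$, where $\xi=(1+h_m)(1+c/h_m)$. The corresponding threshold is $0.45$ at $c=0.1$ and $1.86$ at $c=0.9$. Minka's thresholds there are $0.53$ and $1.69$, so neither rule dominates the other.

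### 4.2. Values of the thresholds

Table 1 is obtained by solving $\Psi_M(h)=0$.

*Table 1. Signal strength above which a component is retained*

| $c$ | 0.1 | 1 | 10 | 100 |
|---|---|---|---|---|
| Minka's rule | 0.53 | 1.79 | 6.43 | 23.7 |
| Corrected rule | 0.32 | 1.00 | 3.16 | 10.0 |

## 5. The rules at fixed sample size

Finally, let $d\to\infty$ with $n\ge2$ fixed, and suppose that $h_i=\sigma_i^2d$ for fixed $\sigma_i>0$ and $m<n$.

**Theorem 3.** *In this regime $\mathrm{pr}(\hat m_M>m)\to0$. If $m\ge1$, then $\limsup\mathrm{pr}(\hat m_M=m)<1$. The same statements hold for $\hat m_F$.*

Thus both rules remain conservative, but a growing sample size is necessary for their consistency, even with pervasive components.

## Supplementary material

### S1. Preliminaries

By scale invariance take $\tau=1$. Write $nS=Y^{\rm T}Y$, where the $n$ rows of $Y$ are independent $N_d(0,\Sigma)$. When $\Sigma=I_d$, the ordered positive eigenvalues have density (Muirhead, 1982, Ch. 3)
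$$
f_0(l)=\frac{(n/2)^{nd/2}}{Z(n,d)}\,g_{n,d}(l)\exp\Big(-\frac n2\sum_jl_j\Big),
$$
where
$$
g_{n,d}(l)=\prod_{j\le r}l_j^{(|n-d|-1)/2}\prod_{i<j\le r}(l_i-l_j),\qquad
Z(n,d)=\pi^{-r/2}\prod_{i=0}^{r-1}\Gamma\Big(\frac{n-i}2\Big)\Gamma\Big(\frac{d-i}2\Big).
$$

Let $H$ be chosen uniformly among the orthogonal matrices with $S=H\,\mathrm{diag}(l)H^{\rm T}$, and put $B=H^{\rm T}(I-\Sigma^{-1})H$. The matrix $B$ has rank $m$ and eigenvalues in $[0,1]$. When $\Sigma=I_d$, $H$ is Haar distributed and independent of $l$. Multiplying by the Gaussian likelihood ratio shows that in general $(l,H)$ has density
$$
|\Sigma|^{-n/2}f_0(l)\exp\Big(\frac n2\sum_jl_jB_{jj}\Big) \tag{5}
$$
with respect to Lebesgue measure times Haar measure.

Put $b=(1+c^{1/2})^2$ and $\xi(h)=(1+h)(1+c/h)$. Let $\bar h_i=\max(h_i,c^{1/2})$, with $h_i=0$ for $i>m$. We use three published results, all under Conditions 1 and 2.

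* **(a)** The empirical distribution of $l_1,\ldots,l_d$ converges in probability to the Marchenko–Pastur law $\mu_c$, which has upper edge $b$, and $v_0\to1$ (Marchenko & Pastur, 1967).
* **(b)** For each fixed $i$, $l_i\to\xi_i=\xi(\bar h_i)$ in probability (Baik & Silverstein, 2006).
* **(c)** If every $h_i<c^{1/2}$, the law of $l$ is contiguous with respect to its law under $\Sigma=I_d$ (Onatski et al., 2014).

Result (c) is needed only for Theorem 2, when some component lies below $c^{1/2}$.

### S2. Proof of Proposition 1

Multiplication by $R_k^{-(N-n)/2}$ replaces $N$ by $n$ in the exponents of $F_k/F_0$. Replacing $N$ by $n$ in $a_k$ can only increase it. We may therefore assume $N=n$.

Put $\alpha=nd/2$ and $\alpha'=(n-k)(d-k)/2$. In the product $f_0F_k/F_0$, all differences involving $l_1,\ldots,l_k$ cancel. The remaining exponent of each of these eigenvalues is
$$(d-n-1)/2+(|n-d|-1)/2-(d-r)=-1,$$
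the last term coming from the zero eigenvalues. Hence
$$
f_0\frac{F_k}{F_0}=\frac{(n/2)^{\alpha}a_k}{Z(n,d)}\;v_0^{\alpha}e^{-\alpha v_0}\;\Big(\prod_{i\le k}l_i^{-1}\Big)\;v_k^{-\alpha'}g_{n-k,d-k}(l_{k+1},\ldots,l_r).
$$

We integrate this expression, dropping the constraint $l_k>l_{k+1}$. By homogeneity, the image of the measure $g_{n-k,d-k}(l)\,dl$ under $u=\sum_{j>k}l_j$ is $Z(n-k,d-k)u^{\alpha'-1}du/\Gamma(\alpha')$. Substitute $u=(d-k)v_k$ and $l_i=t_iv_k$. For fixed $t$, $v_0$ is proportional to $v_k$, so
$$\int v_0^\alpha e^{-\alpha v_0}\,dv_k/v_k=\Gamma(\alpha)\alpha^{-\alpha}.$$
The expectation is thus at most $C_k\int_T\prod dt_i/t_i$, where
$$
C_k=\frac{\Gamma(\alpha)\,d^{-\alpha}}{\Gamma(\alpha')(d-k)^{-\alpha'}}\prod_{i=0}^{k-1}\frac{\pi^{1/2}(2/n)^{(d-i)/2}}{2\,\Gamma\{(n-i)/2\}}.
$$

Write $\Gamma(x)=(2\pi/x)^{1/2}(x/e)^xe^{\vartheta(x)}$, where $\vartheta$ is positive and decreasing. The first fraction in $C_k$ is then at most $e^{V(k)-V(0)}$, with
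$$V(i)=\tfrac12(n-i)(d-i)\log\{2e/(n-i)\}.$$
For $\nu=n-i$ and $\delta=d-i$, the inequality $(\nu-1)\log\{\nu/(\nu-1)\}\le1$ gives
$$
2\{V(i+1)-V(i)\}+\delta\log(2/n)+\nu\log(2e/\nu)\le(\delta-1)\log(\nu/n)+\log(2/n).
$$
Also $1/\Gamma(\nu/2)\le\{\nu/(4\pi)\}^{1/2}(2e/\nu)^{\nu/2}$. Each index $i$ therefore contributes at most $(2^{1/2}/4)(\nu/n)^{(\delta-1)/2}$, and $C_k\le\rho_k$. $\square$

### S3. Large ranks

Let $r_0=\lfloor r/2\rfloor$.

**Lemma 1.** *Under Conditions 1 and 2 there are positive constants $L,D,\kappa_0$ and events $G\subset\{l_1\le L\}$, determined by $l$, such that $\mathrm{pr}(G)\to1$ and the following hold for large $n$.*

1. *For $1\le k\le r_0$, we have $E_0(F_k/F_0;G)\le D^k/k!$. On $G$, also $R_k\le D^k$ and $J_k\le e^{-\kappa_0kn}$.*
2. $\sum_{r_0<k<r}E_0(F_k/F_0;G)\le e^{-\kappa_0n^2}$.

*Proof.* Let $G$ be the event that
$$
l_1\le L,\qquad l_r\ge n^{-5},\qquad v_{r_0}\ge\eta,\qquad \min_x\sum_{r_0<j\le r}(l_j-x)^2\ge\eta n .
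$$
For large $L$ and small $\eta$, the first, third and fourth conditions hold with probability tending to one, by (a) and (b).

For the second condition, $(nl_r)^{1/2}$ is at least the smallest singular value of an $r\times r$ standard Gaussian matrix. That value is at least $r^{-1/2}$ times the smallest distance from a row to the span of the other rows. Each such distance is distributed as $|N(0,1)|$, so $\mathrm{pr}(l_r<n^{-5})\le r^{3/2}n^{-2}$.

Almost surely $t_1>\cdots>t_k>1$. The integral in Proposition 1 over the part of this region where $t_1\le x$ equals $(\log x)^k/k!$. Since $l_i\ge v_k$ for $i\le k$, we have on $G$
$$
R_k\le(v_0/v_k)^d\le\exp(kL/v_k).
$$

Let $k\le r_0$. Then $v_k\ge\eta$ on $G$, so $t_1\le L/\eta$ and $R_k\le e^{kL/\eta}$. This gives the first two bounds in part 1. The second derivative of the logarithm is at most $-L^{-2}$ on $(0,L]$. Expanding $\log(l_i-l_j)$ about $l_i-v_k$, and noting that the linear terms sum to zero, we obtain
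$$
\log J_k\le-\frac{k}{4L^2}\sum_{j>k}(l_j-v_k)^2\le-\frac{k\eta n}{4L^2}.
$$

Now let $k>r_0$. Then $v_k\ge n^{-5}/d$ on $G$, so $t_1\le Ldn^5$ and $\log R_k=O(n\log n)$. Moreover,
$$\log\rho_k\le\log\rho_{r_0}\le-d\,r_0(r_0-1)/(8n),$$
which is of order $-n^2$. Proposition 1 gives part 2. $\square$

### S4. Fixed ranks

**Lemma 2.** *For any $n$ and $d$, any $1\le i<r$ and any $\delta>0$,*
$$
E\Big\{\prod_{j=i+1}^r\Big(1+\frac{\delta}{l_i-l_j}\Big);\ l_i\ge\tfrac12\Big\}\le e^{i\delta(n/2+1)}.
$$

*Proof.* Add $\delta$ to each of $l_1,\ldots,l_i$ in (5). The exponential involving $B$ does not decrease. The product of differences is multiplied by at least the product in the statement. When $l_i\ge1/2$, the remaining factors are multiplied by at least $e^{-i\delta(n/2+1)}$. The translated density integrates to at most one over the ordered cone. $\square$

Define
$$
\Psi_F(h)=h-\frac ch+(c-1)\log\frac{1+h}{c+h}-(c+1)\log h+c\log c .
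$$
Direct calculation gives
$$
\Psi_F(c^{1/2})=0,\qquad \Psi_F'(h)=\frac{(h^2-c)^2}{h^2(1+h)(c+h)} ,
$$
so $\Psi_F(h)>0$ for $h>c^{1/2}$.

**Lemma 3.** *Under Conditions 1 and 2, for each fixed $k$, in probability,*
$$
\frac2n\log\frac{F_k}{F_0}\to\sum_{i\le k}\Psi_F(\bar h_i),\qquad
\frac2n\log\frac{M_k}{M_0}\to\sum_{i\le k}\Psi_M(\bar h_i).
$$

*Proof.* Let $U(x)=\int\log(x-y)\,\mu_c(dy)$ for $x\ge b$. The Stieltjes transform of $\mu_c$ gives $U'\{\xi(h)\}=1/(h+c)$ for $h>c^{1/2}$. Integrating, and using $U(x)-\log x\to0$ as $x\to\infty$, we get
$$
cU\{\xi(h)\}=\log h+c/h+(c-1)\log(h+c). \tag{6}
$$
By monotone convergence, (6) also holds at $h=c^{1/2}$.

Fix $i$ and $\delta>0$. By (a) and (b),
$$d^{-1}\sum_{j>i}\log(l_i+\delta-l_j)\to U(\xi_i+\delta).$$
By Lemma 2 and Markov's inequality, with probability tending to one,
$$
0\le\sum_{j=i+1}^d\log\Big(1+\frac\delta{l_i-l_j}\Big)\le i\delta(n/2+1)+\log n+2d\delta .
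$$
The last term accounts for the zero eigenvalues. Letting $\delta\to0$ shows that
$$d^{-1}\sum_{j>i}\log(l_i-l_j)\to U(\xi_i),$$
and that $n^{-1}\log(l_i-l_j)\to0$ for each fixed $j>i$.

Next, $v_k\to1$ and $d\log(v_0/v_k)\to\sum_{i\le k}(\xi_i-1)$. Stirling's formula gives $(2/n)\log a_k\to kc(\log c-1)$. Substitution in (3) yields
$$
\frac2n\log\frac{F_k}{F_0}\to\sum_{i\le k}\{c(\log c-1)+\xi_i-1+(c-1)\log\xi_i-2cU(\xi_i)\},
$$
$$
\frac2n\log J_k\to c\sum_{i\le k}\{U(\xi_i)-\log(\xi_i-1)\}.
$$
Inserting (6) and $\xi(h)-1=(h^2+ch+c)/h$ gives the stated limits. $\square$

### S5. Proofs of Theorem 1 and Corollary 1

On $G$, the likelihood ratio of the model to $\Sigma=I_d$ is at most $e^{nmL/2}$, by (5). Fix $K\ge m$ with $\kappa_0K>mL/2$. Markov's inequality and Lemma 1 give
$$
\mathrm{pr}\Big(G,\ \max_{k>K}M_k\ge M_0\Big)\le e^{nmL/2}\big(e^{D-\kappa_0Kn}+e^{-\kappa_0n^2}\big)\to0 .
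$$
Hence $\hat m_M\le K$ with probability tending to one.

By (4), $\Psi_M(\bar h_i)$ is positive if $h_i>h_*(c)$ and negative if $h_i<h_*(c)$. In particular it is negative for $i>m$. Both assertions of Theorem 1 now follow from Lemma 3 applied to $k\le K$.

For Corollary 1, as $c\to0$,
$$\Psi_M(tc^{1/2})/c\to t^2/2-\log(1+t^2).$$
With $y=h^2/\{c(1+h)\}$ we may also write
$$
\Psi_M(h)=c\{y-\log(1+y)\}+h/(1+h)-\log(1+h).
$$
Hence $\Psi_M\{t(c\log c)^{1/2}\}/\log c\to(t^2-1)/2$ as $c\to\infty$. In both cases the sign of $\Psi_M$ locates its zero. $\square$

### S6. Proof of Theorem 2

**Lemma 4.** *Under Condition 2, $\mathrm{pr}_0(\max_{1\le k<r}F_k\ge F_0)\to0$.*

*Proof.* Apply Lemma 1 with $m=0$. On $G$, ranks above $K$ contribute probability at most $\sum_{k>K}D^k/k!+o(1)$, which is arbitrarily small for large $K$.

For fixed $k\le K$, $t\to(b,\ldots,b)$ in probability. Proposition 1, with $T=[b-\epsilon,b+\epsilon]^k$, bounds the upper limit of $\mathrm{pr}_0(F_k\ge F_0)$ by $O(\epsilon^k)$. Let $\epsilon\to0$. $\square$

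Let $p=\#\{i:h_i>c^{1/2}\}$. Let $Q$ be the law of the positive eigenvalues of $Y'^{\rm T}Y'/n$, where $Y'$ is an $(n-p)\times(d-p)$ standard Gaussian matrix.

**Lemma 5.** *Under the assumptions of Theorem 2, the law of $y=(l_{p+1},\ldots,l_r)$ is contiguous with respect to $Q$.*

*Proof. Step 1: reduction to $m=p$.* Take $\Sigma$ diagonal and write $Y=(Y_1,Y_2)$, where $Y_1$ holds the first $p$ columns. Multiplying $Y_2$ on the right by an independent Haar matrix does not change $l$. The rotated block is invariant under left and right rotations, so its law is determined by that of its singular values. By (c), this law is contiguous with respect to the standard Gaussian law. Since $Y_1$ is independent of $Y_2$, we may assume $m=p$. The case $m=0$ is then trivial, so let $m\ge1$.

*Step 2: overlaps with the bulk.* Fix $i\le m<j\le r$, and rotate columns $i$ and $j$ of $H$. At angle zero, $B_{ij}$ has derivative $B_{jj}-B_{ii}$, and the exponent in (5) has derivative $n(l_i-l_j)B_{ij}$. Invariance of Haar measure gives, for $a=1,3$,
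$$
n(l_i-l_j)E(B_{ij}^{a+1}\mid l)=aE\{B_{ij}^{a-1}(B_{ii}-B_{jj})\mid l\}\le aE(B_{ij}^{a-1}\mid l).
$$
Thus $E(B_{ij}^4\mid l)\le3\{n(l_i-l_j)\}^{-2}$.

Let $\mathcal H$ be the set of $H$ for which the leading $m\times m$ block of $B$ has smallest eigenvalue at least $\kappa$. Since $B$ has rank $m$, on $\mathcal H$ we have $B_{jj}\le\kappa^{-1}\sum_{i\le m}B_{ij}^2$. Therefore
$$
E(B_{jj}^21_{\mathcal H}\mid l)\le\frac{3m^2}{\kappa^2n^2(l_m-l_j)^2}. \tag{7}
$$

For small fixed $\kappa>0$, $\mathrm{pr}(\mathcal H)\to1$. To see this, let $P$ be the projection onto the $m$ leading population eigenvectors, and let $w$ be a unit vector in the span of the $m$ leading sample eigenvectors. Then
$$
l_m^{1/2}\le\|S^{1/2}w\|\le l_1^{1/2}\|Pw\|+\|S^{1/2}(I-P)\|.
$$
The last term tends to $b^{1/2}$, by (b) applied to the noise coordinates, while $l_m\to\xi_m>b$. So $\|Pw\|$ is bounded below uniformly in $w$, with probability tending to one. The claim follows because $w^{\rm T}(I-\Sigma^{-1})w\ge h_m\|Pw\|^2/(1+h_m)$.

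*Step 3: an entropy bound.* Put $\epsilon=(\xi_m-b)/4$ and $x=(l_1,\ldots,l_m)$. Let $\chi\in[0,1]$ be a fixed Lipschitz function of $l_{m+1}$, equal to one below $b+\epsilon$ and to zero above $b+2\epsilon$. Let $\nu$ be the law of $(x,y)$ weighted by
$$\chi^2\,1_{\mathcal H}\,1(l_m\ge b+3\epsilon).$$
This weight lies in $[0,1]$ and has expectation tending to one. It therefore suffices to show that $\nu(y\in A_n)\to0$ whenever $Q(A_n)\to0$.

By (5), $\nu(dx,dy)=\pi(dx)\,\chi^2\,\Theta_x(y)\,Q(dy)$ for a measure $\pi$ carried by $\{l_m\ge b+3\epsilon\}$, where
$$
\Theta_x(y)=\prod_{i\le m<j\le r}(l_i-l_j)\int_{\mathcal H}\exp\Big(\frac n2\sum_jl_jB_{jj}\Big)dH .
$$
Put $g_x=\chi\Theta_x^{1/2}$. As a function of $Y'$ it is Lipschitz with compact support. The Gaussian logarithmic Sobolev inequality (Gross, 1975), $\mathrm{Ent}(g^2)\le2E\|\nabla g\|^2$, gives
$$
\mathrm{Ent}_Q(g_x^2)\le\frac8n\int\sum_{j=m+1}^rl_j(\partial_jg_x)^2\,dQ ,\qquad \partial_j=\partial/\partial l_j .
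$$
Here
$$
(\partial_jg_x)^2\le2(\partial_j\chi)^2\Theta_x+\tfrac12\chi^2\Theta_x(\partial_j\log\Theta_x)^2,
$$
$$
\partial_j\log\Theta_x=-\sum_{i\le m}\frac1{l_i-l_j}+\frac n2E(B_{jj}\mid l,\mathcal H).
$$
On the support of these terms, $l_j\le b+2\epsilon$ and $l_m-l_j\ge\epsilon$. After integration against $\pi(dx)Q(dy)$, each of the $r-m$ summands is bounded by a constant, by conditional Jensen's inequality and (7). Hence $\int\mathrm{Ent}_Q(g_x^2)\,\pi(dx)\le C$ for a constant $C$.

Finally, the variational formula for entropy, applied to the function $1_A\log\{1/Q(A)\}$, gives
$$
\log\{1/Q(A)\}\int_Ag_x^2\,dQ\le\mathrm{Ent}_Q(g_x^2)+\log2\int g_x^2\,dQ .
$$
Integrating over $x$, we obtain $\nu(y\in A)\le(C+\log2)/\log\{1/Q(A)\}$. $\square$

*Proof of Theorem 2.* By Lemma 3, $F_p>F_k$ for all $k<p$ with probability tending to one.

Let $F'_k$ be (3) computed from $l_{p+1},\ldots,l_d$, with $(N,d)$ replaced by $(N-p,d-p)$. All factors involving the eigenvalues agree in $F_{p+k}/F_p$ and $F'_k/F'_0$. The constants satisfy $a_{p+k}/a_p\le a'_k$, because $N\ge N-p$. Therefore
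$$
F_{p+k}/F_p\le F'_k/F'_0\qquad(1\le k<r-p).
$$
The right-hand side is scale invariant. By Lemma 4, the event that it is at least one for some $k$ has $Q$-probability tending to zero. Lemma 5 transfers this conclusion to the true law. $\square$

### S7. Proof of Theorem 3

Let $\omega_1>\cdots>\omega_m$ be the eigenvalues of a $W_m\{n,\mathrm{diag}(\sigma_1^2,\ldots,\sigma_m^2)\}$ matrix, and put $\omega_j=0$ for $m<j\le n$. The law of large numbers for the Gram matrix $YY^{\rm T}/d$ gives $nl_j/d\to1+\omega_j$ jointly in distribution; see Jung, Sen & Marron (2012) and Jung, Lee & Ahn (2018, Theorem 1).

By Lemma 2 with $\delta=1$, the spacings between the positive eigenvalues are bounded away from zero in probability. They contribute $O_p(\log d)$ to $\log F_k$, and $\log J_k=O_p(\log d)$. By (3) and Stirling's formula, both $(2/d)\log(F_k/F_0)$ and $(2/d)\log(M_k/M_0)$ converge jointly in distribution to $W_k-W_0$, where
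$$
W_k=-(N-k)\log\sum_{j=k+1}^n(1+\omega_j)-\sum_{i\le k}\log\{eN(1+\omega_i)\}.
$$

Suppose $\omega_j=0$ for all $j>k$, and put $\nu=n-k\ge2$. Then
$$
W_{k+1}-W_k=(\nu+N-n-1)\log\frac\nu{\nu-1}-1+\log\frac\nu N . \tag{8}
$$
If $N=n$, this is negative because $(\nu-1)\log\{\nu/(\nu-1)\}<1$ and $\nu\le N$.

If $N=n+1$, then (8) is at most
$$\nu\log\{\nu/(\nu-1)\}-1-\log(1+1/\nu).$$
For $\nu=2$ this equals $\log\{8/(3e)\}<0$. For $\nu\ge3$ it is negative because
$$
\nu\log\frac{\nu}{\nu-1}-1\le\frac1{2(\nu-1)}\le\frac1{\nu+1}<\log\Big(1+\frac1\nu\Big).
$$
Thus $W_k$ decreases strictly for $k\ge m$, which proves the first assertion.

If $m\ge1$, then $W_m-W_{m-1}$ is a continuous function of $\omega_m$ alone, and it is negative at $\omega_m=0$ by (8). Every interval $(0,\epsilon)$ contains $\omega_m$ with positive probability, which proves the second assertion. $\square$

## References

Bai, Z., Choi, K. P. & Fujikoshi, Y. (2018). Consistency of AIC and BIC in estimating the number of significant components in high-dimensional principal component analysis. *Ann. Statist.* **46**, 1050–76.

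Baik, J. & Silverstein, J. W. (2006). Eigenvalues of large sample covariance matrices of spiked population models. *J. Mult. Anal.* **97**, 1382–408.

Gross, L. (1975). Logarithmic Sobolev inequalities. *Am. J. Math.* **97**, 1061–83.

Hoyle, D. C. (2008). Automatic PCA dimension selection for high dimensional data and small sample sizes. *J. Mach. Learn. Res.* **9**, 2733–59.

Jung, S., Lee, M. H. & Ahn, J. (2018). On the number of principal components in high dimensions. *Biometrika* **105**, 389–402.

Jung, S., Sen, A. & Marron, J. S. (2012). Boundary behavior in high dimension, low sample size asymptotics of PCA. *J. Mult. Anal.* **109**, 190–203.

Kritchman, S. & Nadler, B. (2009). Non-parametric detection of the number of signals: hypothesis testing and random matrix theory. *IEEE Trans. Sig. Proces.* **57**, 3930–41.

Marchenko, V. A. & Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. *Math. USSR Sbornik* **1**, 457–83.

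Minka, T. P. (2000). Automatic choice of dimensionality for PCA. *Adv. Neural Info. Proces. Syst.* **13**, 598–604.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. New York: Wiley.

Onatski, A., Moreira, M. J. & Hallin, M. (2014). Signal detection in high dimension: the multispiked case. *Ann. Statist.* **42**, 225–54.

Passemier, D. & Yao, J. (2012). On determining the number of spikes in a high-dimensional spiked population model. *Random Matrices Theory Appl.* **1**, 1150002.

Tipping, M. E. & Bishop, C. M. (1999). Probabilistic principal component analysis. *J. R. Statist. Soc.* B **61**, 611–22.
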